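\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Ci}{Ci}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\cE{\mathcal E}
\def\cN{\mathcal N}

\title{The Three-Step Model and the Cutoff Laws for Photoemission from a Sommerfeld Model Metal in a Slowly Oscillating Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive the three-step model of strong-field physics from the equation $i\partial_t\psi=-\frac12\partial_x^2\psi+\Theta(x)(U-Ex\cos\omega t)\psi$, which describes a metal surface in a laser field. We study the exact time-periodic state with an incoming beam as $\omega\to0$, the amplitude $E$ being fixed and arbitrary. Let $U_p=E^2/4\omega^2$. We prove that the emitted current tends to one half of the cycle average of the Fowler--Nordheim current, and that its energy spectrum has an explicit limit supported on $[0,2U_p]$. Above $2U_p$ there is a rescattering plateau of relative size $\omega^4$, which we compute. It ends at $10.007\ldots U_p$, and beyond this point the spectrum is $O(e^{-c/\omega^3})$. The current at the surface oscillates with amplitude of order $\omega^{-1/2}$, at the frequency given by the energy of the returning electrons. Its harmonics fill the range up to $3.17\ldots U_p$ and are exponentially small beyond it. No frequencies are excluded.
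\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Physical setting}

Much of what is understood about matter in intense low-frequency light rests on the three-step model \cite{Co93,SYDK}. An electron first tunnels out, at the rate belonging to the instantaneous field. It then moves classically, starting from rest. Finally it may be driven back to its source, where it scatters or radiates.

For a field $E\cos\omega t$ the model predicts three numbers, in terms of the ponderomotive energy $U_p=E^2/4\omega^2$ (we set $\hbar=m=e=1$). Electrons that leave directly have energy at most $2U_p$. Electrons that return do so with energy at most $3.17U_p$, and this is where the harmonic spectrum ends \cite{KSK,Co93,Le94}. Electrons that are reflected on return form a faint plateau which ends at $10U_p$ \cite{Pa94}. These laws underlie attosecond physics, and the plateau has been observed in emission from metal tips \cite{KSH}.

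We prove these laws for the standard model of a metal surface,
\begin{equation}\label{S}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+\Theta(x)(U-Ex\cos\omega t)\psi .
\end{equation}
Here $\Theta$ is the Heaviside function, the metal fills $x<0$, and a beam $e^{ikx}$ with $k^2/2<U$ arrives from the left. The static case is due to Fowler and Nordheim \cite{FN}. Time-periodic solutions were computed numerically by Faisal, Kami\'nski and Saczuk \cite{FKS} and by Yalunin, Gulde and Ropers \cite{YGR}.

\subsection{Mathematical setting}

The rigorous study of \eqref{S} is due to Costin, Costin, Jauslin and Lebowitz \cite{CCJL}. For fixed $\omega$ they showed that the initial value problem is well posed and that there are no Floquet bound states. Away from channel closings, they showed that a beam relaxes to a periodic state of the form assumed in \cite{FKS}. Their theorems do not describe the current or the spectrum of this state, and they point out that the limit $\omega\to0$ is very singular. In \cite{CCJL0} they found numerically, for small $\omega$, rapid oscillations of the current at the surface.

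The derivations of the three-step model that we know are formal. They use the strong-field approximation \cite{Ke65,Le94} or adiabatic asymptotics. The closest is the adiabatic theory of Tolstikhin, Morishita and Watanabe \cite{TMW,TM}, which treats atoms in the limit $\omega\to0$ at fixed $E$, and obtains a quasi-static wave plus a rescattered wave. We take the same limit. We know of no earlier proof of the plateau or of the cutoff laws from a Schr\"odinger equation.

There are three difficulties. The plateau carries only a fraction $\omega^4$ of the current. The classical motion has a trapped orbit, which grazes the surface at every maximum of the field, exactly when tunneling is strongest. Finally, infinitely many channels close as $\omega\to0$, and at each closing the free outgoing Green's function is infinite.

\section{Main Results}

Fix $U,E>0$ and $0<k<\sqrt{2U}$. Put $\cE=k^2/2$, $W=U-\cE$, $T=2\pi/\omega$ and $\tau=\omega t$. The constants $C,c,N$ never depend on $\omega$.

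\medskip\noindent{\bf The steady state.} Let
\[F(t)=E\cos\omega t,\qquad A(t)=\tfrac E\omega\sin\omega t,\qquad \xi(t)=\tfrac E{\omega^2}(1-\cos\omega t).\]
In $x>0$, equation \eqref{S} has the Volkov solutions
\[\phi_p(x,t)=e^{i(p+A(t))x-i\Phi_p(t)},\qquad \Phi_p(t)=\int_0^t\big(U+\tfrac12(p+A)^2\big)\,ds.\]
For $n\in\mathbb Z$ set $\eta_n=\cE+n\omega$, $k_n=\sqrt{2\eta_n}$ and $p_n=\sqrt{2(\eta_n-U-U_p)}$, the roots being nonnegative or positive imaginary. A \emph{steady state} is a solution of \eqref{S}, $C^1$ in $x$ and smooth on each side of $x=0$, such that $\psi(x,t+T)=e^{-i\cE T}\psi(x,t)$ and
\begin{equation}\label{out}
\psi=e^{ikx-i\cE t}+\sum_n r_ne^{-ik_nx-i\eta_nt}\quad(x\le0),\qquad \psi=\sum_na_n\phi_{p_n}\quad(x>\xi(t)).
\end{equation}
The spectra of the emitted and the reflected current, in units of $U_p$, are
\[\mu_\omega=\sum_{p_n>0}p_n|a_n|^2\,\delta_{p_n^2/2U_p},\qquad \nu_\omega=\sum_{k_n>0}k_n|r_n|^2\,\delta_{k_n^2/2U_p}.\]
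The current at the surface is $j(t)=\im\bar\psi\psi_x(0,t)=\sum_mj_me^{-im\omega t}$.

\medskip\noindent{\bf The static current.} For a constant field $F\ne0$ put $\alpha=(2|F|)^{1/3}$, $z=2W/\alpha^2$ and $\Ci=\Bi+i\Ai$. Let $\varphi_F$ be the stationary solution of energy $\cE$ that equals $e^{ikx}+R_Fe^{-ikx}$ in $x<0$, and in $x>0$ is a multiple of $\Ci(z-\alpha x)$ if $F>0$ and of $\Ai(z+\alpha x)$ if $F<0$. Then $\varphi_F(0)\ne0$. The current $J(F)=k(1-|R_F|^2)$ vanishes for $F<0$. For $F>0$ it is the Fowler--Nordheim current
\begin{equation}\label{FN}
J(F)=\frac{\alpha|\varphi_F(0)|^2}{\pi|\Ci(z)|^2}=\frac{4k^2\alpha}{\pi|ik\Ci(z)-\alpha\Ci'(z)|^2}>0.
\end{equation}
We write $J_\sigma=J(E\cos\sigma)$.

\medskip\noindent{\bf The classical motion.} A particle released from rest at $x=0$ at the phase $\sigma$ is at $x=E\omega^{-2}y(\tau,\sigma)$ at the phase $\tau$, where
\[y(\tau,\sigma)=\cos\sigma-\cos\tau-(\tau-\sigma)\sin\sigma .\]
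Let $I_1=(-\frac\pi2,0)$, $I_2=(0,\frac\pi2)$ and $I_3=(\frac\pi2,\frac{3\pi}2)$. If $\sigma\in I_1$ the particle escapes, with drift energy $2U_p\sin^2\sigma$. If $\sigma\in I_2$ it returns at a phase $\rho(\sigma)\in(\frac\pi2,2\pi)$; see Appendix \ref{app}. Put
\[q(\sigma)=\sin\sigma-\sin\rho(\sigma),\qquad d(\sigma)=\sin\sigma-2\sin\rho(\sigma).\]
The kinetic energy on return is $2q^2U_p$, and the drift energy after an elastic reflection is $2d^2U_p$. The classical cutoffs \cite{Co93,Pa94} are
\[\kappa_1=2\max q^2=3.17\ldots,\qquad \kappa_2=2\max d^2=10.007\ldots\]

\begin{Theorem}\label{T1}
For all sufficiently small $\omega$ there is exactly one steady state. It satisfies $\frac1T\int_0^T|\psi(0,t)|^2dt\le C/\omega$.
\end{Theorem}

\begin{Theorem}[Direct and returning electrons]\label{T2}
Let $J_*=\frac1{2\pi}\int_0^{\pi/2}J_\sigma\,d\sigma$. For every bounded continuous $f$, as $\omega\to0$,
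\begin{align*}
\int f\,d\mu_\omega&\to\frac1{2\pi}\int_0^{\pi/2}f(2\sin^2\sigma)J_\sigma\,d\sigma,\\
\int f\,d\nu_\omega&\to(k-2J_*)f(0)+\frac1{2\pi}\int_0^{\pi/2}f(2q^2)J_\sigma\,d\sigma .
\end{align*}
In particular the emitted current tends to $J_*$, which is one half of the cycle average of the Fowler--Nordheim current.
\end{Theorem}

\begin{Theorem}[Rescattering plateau]\label{T3}
For every continuous $f$ with compact support in $(2,\infty)$,
\[\lim_{\omega\to0}U_p^2\int f\,d\mu_\omega=\frac{U^2}{128\pi}\int_0^{\pi/2}f(2d^2)\,\frac{J_\sigma}{q^4}\,d\sigma .\]
The limit measure on $(2,\infty)$ has support $(2,\kappa_2]$.
\end{Theorem}

\begin{Theorem}[Cutoff laws]\label{T4}
For every $\epsilon>0$ there is $c>0$ such that, for small $\omega$,
\[\mu_\omega[\kappa_2+\epsilon,\infty)+\nu_\omega[\kappa_1+\epsilon,\infty)+\sum_{m\omega\ge(\kappa_1+\epsilon)U_p}|j_m|\le e^{-c/\omega^3}.\]
\end{Theorem}

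\begin{Theorem}[Surface current and harmonics]\label{T5}
For $\tau\in I_3$ let $\sigma=\rho^{-1}(\tau)$ and
\[\mathcal A(\tau)=|\varphi_{E\cos\tau}(0)|\,q(\sigma)\Big(\frac{EJ_\sigma}{(\tau-\sigma)\cos\sigma}\Big)^{1/2}.\]
There are real phases $\vartheta_\omega(t)$, with $\vartheta_\omega'(t)=2q(\sigma)^2U_p+O(1)$ locally uniformly in $\tau\in I_3$, such that
\[\lim_{\omega\to0}\int_{I_3}\big|\omega^{1/2}j(\tau/\omega)-\mathcal A(\tau)\cos\vartheta_\omega(\tau/\omega)\big|\,d\tau=0 .\]
Moreover, whenever $0<s_1<s_2<\kappa_1$,
\[\liminf_{\omega\to0}\ \omega\sum_{s_1U_p<m\omega<s_2U_p}|j_m|^2>0 .\]
\end{Theorem}

\begin{Remark}
Theorems \ref{T2}, \ref{T3} and \ref{T5} show that all three cutoffs in Theorem \ref{T4} are sharp. The formula in Theorem \ref{T3} is the three-step prediction: the tunneling flux $J_\sigma\,d\sigma/2\pi$ is multiplied by $(U/4\mathsf K)^2$, the reflection probability of the step at the high energy $\mathsf K=2q^2U_p$. Theorem \ref{T5} gives a mechanism for oscillations of the kind seen in \cite{CCJL0}. They are beats between the returning electrons and the incident beam.
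\end{Remark}

\begin{Remark}
The Keldysh parameter $\omega\sqrt{2W}/E$ tends to zero in our limit. We do not treat the regime in which it stays fixed. We also obtain no rate in Theorems \ref{T2}, \ref{T3} and \ref{T5}, and do not resolve the shifts of the cutoffs by amounts of order $W$.
\end{Remark}

\subsection{Outline of the Mathematical Approach}

In \S\ref{surf} we reduce the problem to a Volterra equation for $\psi(0,t)$, essentially that of \cite{CCJL}, and solve it in complex time. The growth of $\psi(0,t)$ off the real axis is governed by the classical return energy. This gives Theorem \ref{T4} (\S\ref{cut}) once an a priori bound is known.

The a priori bound is proved in \S\ref{apriori}. Conservation of flux controls the components of $\psi(0,t)$ that propagate in the metal. The evanescent ones are controlled by a momentum identity of Rellich type, whose sign is wrong during half of the cycle. As in \cite{CLS,CCJL}, we regard these components as an analytic function in the disk. They are small on the bad half of the circle, and the three lines theorem then restores the sign. This argument is insensitive to the trapped orbit and to channel closings.

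In \S\ref{direct} we pair the steady state with explicit waves emitted away from the grazing phase. They account for almost all of the flux, so the grazing orbit never has to be analyzed. In \S\ref{plateau} we show that the plateau is the image of $\psi(0,t)$ under an operator which is small of exactly the right order. Thus leading-order information on $\psi(0,t)$ suffices.

We use without comment nonstationary phase and the basic calculus of pseudodifferential operators: composition, pseudolocality, $L^2$ bounds and the action on WKB states \cite{Zw}. No theorem of \cite{CCJL} is used.

\section{The equation at the surface}\label{surf}

Let $D=i\partial_t$ and $V=U-F(t)x$. A function with $g(t+T)=e^{-i\cE T}g(t)$ is expanded as $\sum g_ne^{-i\eta_nt}$, and we call the $\eta_n$ its frequencies. We put $\langle g,h\rangle=\frac1T\int_0^T\bar gh\,dt$, and $\|g\|_I$ is the corresponding norm restricted to $\tau\in I$. The $H^r$ norm has the weights $(1+|\eta_n|)^r$. \emph{Negligible} means $O(\omega^\infty)$, together with all derivatives. We fix $\gamma\in C_c^\infty(-1,1)$ with $0\le\gamma\le1$ and $\gamma=1$ near $0$.

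Let $u=\psi(0,\cdot)$ and $v=\psi_x(0+,\cdot)$. If the incident wave has amplitude $\lambda$, the first condition in \eqref{out} says that $u_n=r_n+\lambda\delta_{n0}$ and
\begin{equation}\label{bc}
v=\Lambda(D)u+2ik\lambda e^{-i\cE t},\qquad \Lambda(\eta)=-i\sqrt{2\eta}.
\end{equation}
Note that $\re\Lambda\ge0$. Call $\psi$ \emph{admissible} if it is a locally square integrable solution in $x>0$, with the above quasi-periodicity, which satisfies \eqref{bc} and the second condition in \eqref{out}. The traces $u,v$ exist in $H^{-1}$ because $\psi_{xx}=2(V-D)\psi$. Put $\cN=\|u\|+|\lambda|$ and
\[Q(\tau)=\sup_{\sigma<\tau}\Big|\sin\tau-\frac{\cos\sigma-\cos\tau}{\tau-\sigma}\Big| .\]
The function $Q$ is Lipschitz, and $Q(\tau)\ge|\sin\tau|$. By Appendix \ref{app},
\begin{equation}\label{Q}
Q(\tau)\le\max q,\qquad Q(\tau)-\sin\tau\le\max d .
\end{equation}

\begin{Lemma}\label{Lreg}
An admissible $\psi$ is smooth in $x\ge0$. The quantities $\|u\|_{H^r}$, $\sum|a_n|$, $\sup|\psi|$, and each derivative of $\psi$ in $0\le x\le3E\omega^{-2}$, are bounded by $C\omega^{-N}\cN$ for suitable $C,N$.
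\end{Lemma}

\begin{Lemma}\label{Lcx}
The functions $u,v$ are entire. There is $C_0$ such that, for each $\delta\in(0,1]$, all small $\omega$ and all real $t$,
\begin{align*}
(|u|+|v|)(t+i\delta/\omega)&\le\cN\exp\{\delta\omega^{-1}U_p(2Q(\omega t)^2+C_0\delta)\},\\
(|u|+|v|)(t-i\delta/\omega)&\le\cN\exp\{C_0\delta^2\omega^{-1}U_p\}.
\end{align*}
\end{Lemma}

Shift the contour in the integral for $u_n$ and use \eqref{Q}. For every $\epsilon>0$ we get $c>0$ such that, for small $\omega$,
\begin{equation}\label{tails}
|u_n|\le\cN e^{-c|\eta_n|/\omega}\qquad\text{if }\eta_n\notin[-\epsilon U_p,(\kappa_1+\epsilon)U_p].
\end{equation}

\subsection{Conservation laws}
Solutions in $x>0$ satisfy
\begin{gather}
\partial_t(\overline{\tilde\psi}\psi)+\tfrac1{2i}\partial_x\big(\overline{\tilde\psi}\psi_x-\overline{\tilde\psi_x}\psi\big)=0,\label{green}\\
\partial_t\big(\im\bar\psi\psi_x-A|\psi|^2\big)+\partial_x\big(\tfrac12|\psi_x|^2+\re\bar\psi(D-V)\psi-A\im\bar\psi\psi_x\big)=0.\notag
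\end{gather}
Integrate these over one period of the region $0<x<\xi(t)+1$, with $\tilde\psi=\psi$ or $\tilde\psi=\phi_{p_n}$, and use \eqref{out} on the right boundary. For admissible $\psi$ this gives
\begin{gather}
\sum_{k_n>0}k_n|r_n|^2+\sum_{p_n>0}p_n|a_n|^2=k|\lambda|^2,\label{flux}\\
2ip_na_n=\langle e^{-i\Phi_{p_n}},\,v+i(p_n+A)u\rangle\qquad(p_n>0),\label{amp}\\
\tfrac12\|v\|^2+\langle u,(D-U)u\rangle-\im\langle u,Av\rangle=\sum_{p_n>0}p_n^2|a_n|^2\ge0.\label{mom}
\end{gather}

\subsection{Proof of Lemma \ref{Lreg}}
Let $G(s)=(2\pi is)^{-1/2}$. The propagator from $(0,s)$ to $(x,t)$, for the potential $V$ on the whole line, is $K(x,t,s)=G(t-s)e^{iS}$, where
\[S=A(t)x+\frac{Y^2}{2(t-s)}-\Phi_0(t)+\Phi_0(s),\qquad Y=x-\xi(t)+\xi(s).\]
The initial and final velocities are $\Pi_0=A(s)+Y/(t-s)$ and $\Pi_1=A(t)+Y/(t-s)$. We have
\begin{equation}\label{dS}
\partial_sS=U+\tfrac12\Pi_0^2,\qquad \partial_xS=\Pi_1,\qquad \partial_tS\big|_{x=0}=-U-\tfrac12\Pi_1^2 .
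\end{equation}
The function $\Theta\psi$ solves the whole-line equation with the source $\frac12(v\delta+u\delta')$. Duhamel's formula reads
\begin{equation}\label{duh}
\Theta\psi(x,t)=-\frac i2\int_{-\infty}^tK(x,t,s)\,\big(v(s)+i\Pi_0u(s)\big)\,ds .
\end{equation}
The integral need not converge at $-\infty$, so we interpret it as follows. Divide both sides by $\phi_0(x,t)$ and differentiate once in $x$ or $t$. The kernels and their derivatives are then $O(|s|^{-3/2})$, and the resulting identities are true.

To see this, write $\Theta\psi=\phi_0\Psi(X,t)$ with $X=x-\xi(t)$. Then $i\Psi_t+\frac12\Psi_{XX}=g$, with $g$ supported in $-2E\omega^{-2}\le X\le0$. The coefficient $\Psi_n(X)$ of $e^{-ip_n^2t/2}$ vanishes far to the left and equals $a_ne^{ip_nX}$ for $X>0$. Hence
\[\Psi_n'=(\operatorname{sgn}X\,e^{ip_n|X|})*g_n,\qquad p_n^2\Psi_n=-ip_ne^{ip_n|X|}*g_n,\]
also when $p_n=0$. Inserting $e^{-\epsilon(t-s)}$ in \eqref{duh} replaces $p_n^2$ by $p_n^2+2i\epsilon$ in the Green's function. Letting $\epsilon\downarrow0$ proves the identities.

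The term $x/(t-s)$ in $\Pi_0$ contributes $\pm u/2$ as $x\to0\pm$. Adding the two limits gives, in the same sense,
\begin{equation}\label{beq}
u(t)=-i\int_{-\infty}^tK_0(t,s)\,(v+i\Pi_0u)\,ds,\qquad K_0=K|_{x=0}.
\end{equation}
Write $K_0=G(t-s)+M(t,s)$. At $x=0$, both $M$ and $K_0\Pi_0$ are $(t-s)^{1/2}$ times an entire function. Split \eqref{beq} by means of $\gamma(t-s)$.

In the near part, $\gamma M$ and $\gamma K_0\Pi_0$ define pseudodifferential operators of order $-\frac32$. Convolution with $\gamma G$ has the symbol $(2\eta)^{-1/2}+O(|\eta|^{-\infty})$. So \eqref{bc} shows that $-i(\gamma G)*v$ equals $-u$ up to smooth terms.

The far part is $\phi_0(0,t)$ times a smooth function. The derivatives of this function are bounded by $C\omega^{-N}(\|u\|_{H^{-1}}+|\lambda|)$. So is the function itself, as one sees by testing the equation against a fixed bump function. Altogether, for $r\ge-1$,
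\[\|u\|_{H^{r+1}}\le C\omega^{-N}(\|u\|_{H^r}+|\lambda|).\]

Now $u,v$ are smooth, with polynomial bounds. In the near part of \eqref{duh} put $s=t-\varsigma$. The integrands are $\varsigma^{-1/2}e^{ix^2/2\varsigma}$ and $x\varsigma^{-3/2}e^{ix^2/2\varsigma}$ times smooth functions, and the second factor has a bounded primitive. This bounds $\psi$ and its $t$-derivatives for $x\le3E\omega^{-2}$, and the equation bounds the $x$-derivatives. The values on $x=\xi(t)$ bound $\sum|a_n|$, which bounds $\psi$ for $x\ge\xi(t)$. \qed

\subsection{Proof of Lemma \ref{Lcx}}
Fix a real $t_0$, and let $*$ denote convolution starting from $t_0$. For $t>t_0$, the times $s<t_0$ contribute to \eqref{beq} the term
\[h_+(t)=\phi_0(0,t)\Big[\frac{u(t_0)}{\phi_0(0,t_0)}-i\int_{t_0}^t\!\int_{-\infty}^{t_0}\partial_{t'}\frac{K_0(t',s)(v+i\Pi_0u)}{\phi_0(0,t')}\,ds\,dt'\Big].\]
Condition \eqref{bc} becomes
\begin{equation}\label{vleft}
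v=h_-+2\partial_t(G*u),\qquad h_-(t)=2ik\lambda e^{-i\cE t}+2\int_{-\infty}^{t_0}G'(t-s)u(s)\,ds .
\end{equation}
Insert this in \eqref{beq}, use $G*G=-i/2$, and integrate by parts. We get $2u=h+Lu$, where
\[h=h_+-i\int_{t_0}^tK_0h_-\,ds,\qquad Lu=2i\int_{t_0}^t\partial_sM\,(G*u)\,ds+\int_{t_0}^tK_0\Pi_0u\,ds .\]
The function $h$ is analytic in $\re t>t_0$ and continuous up to the boundary. The kernels in $L$ are $(t-s)^{-1/2}$ times entire functions. Picard iteration along segments from $t_0$ therefore continues $u$ to this half-plane. Since $t_0$ is arbitrary, $u$ is entire, and so is $v$.

Let $t=t_0+iy$ with $0\le y\le2\delta/\omega$. Put $\mathsf m=(2Q(\omega t_0)^2+C\delta)U_p$, where $C$ will be increased as needed. For real $s<t_0$ we have $\frac12\Pi_1(0,t_0,s)^2\le2Q(\omega t_0)^2U_p$, and $\partial_t^2S=O(1/\omega)$ in the strip. By \eqref{dS} and Taylor's formula, $|e^{iS(0,t,s)}|\le e^{\mathsf my}$. Since $Q\ge|\sin|$, also $\partial_y\log|\phi_0(0,t)|\le\mathsf m$.

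When $s$ too lies on the vertical segment, we use
\[S=-U(t-s)-\tfrac12\int_s^t(A-\bar A)^2,\]
where $\bar A$ is the mean of $A$ on $[s,t]$. As $|A-\bar A|\le C|t-s|$, this gives
\[|K_0|+|\partial_sM|+|K_0\Pi_0|\le C|t-s|^{-1/2}(1+|t-s|^2)\,e^{C\delta U_p|t-s|}.\]
With Lemma \ref{Lreg}, these bounds yield $|h|\le C\omega^{-N}\cN e^{\mathsf my}$. They also show that $L$ has norm $O((\delta U_p)^{-1/2})$ for the weight $e^{-\mathsf my}$, once the constant in $\mathsf m$ is large. Hence $|u|\le C\omega^{-N}\cN e^{\mathsf my}$. For $y<0$ the same proof works with $\mathsf m=C\delta U_p$, because $\partial_tS\le0\le\Phi_0'$ on the real axis.

Cauchy's estimate on unit disks bounds $u'$, and then \eqref{vleft} bounds $v$. Since $Q$ is Lipschitz, this costs a factor $e^{CU_p}$. At $|y|=\delta/\omega$, this factor and $\omega^{-N}$ are absorbed in $e^{\delta^2U_p/\omega}$. \qed

\section{Proof of Theorem \ref{T1}}\label{apriori}

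The proof rests on two lemmas. Fix a smooth $\beta(\eta)$ with $0\le\beta\le1$, equal to $1$ for $\eta\le\cE/4$ and to $0$ for $\eta\ge\cE/2$. Separate the singularity of $\Lambda$ by setting
\[\Lambda^\flat(\eta)=\gamma(\omega^{-9/10}\eta)\Lambda(\eta),\qquad \Lambda^\sharp=\Lambda-\Lambda^\flat .\]
Then $|\Lambda^\flat|\le C\omega^{9/20}$.

\begin{Lemma}\label{Lell}
For admissible $\psi$ and small $\omega$,
\[\|\beta(D)u\|_{I_3}+\omega^{1/2}\|\beta(D)v\|_{I_3}\le C\|\Lambda^\flat(D)u\|+O(\omega^\infty)\cN .\]
\end{Lemma}

\begin{Lemma}\label{Lthree}
Let $0\le\theta<1$, $\Gamma_0=\sqrt\theta$, and $\Gamma_m=\sqrt{m+\theta}-\sqrt{m-1+\theta}$ for $m\ge1$. Let $f(z)=\sum_{m\ge0}b_mz^m$ with $\sum|b_m|<\infty$. Then, with absolute constants,
\[\mathcal Q:=\sum_{m\ge0}\Gamma_m\re(\bar b_mb_{m+1})\ \ge\ c\sum_{m\ge0}\frac{|b_m|^2}{(1+m)^{3/2}}-C\int_{I_3}|f(e^{i\tau})|^2d\tau .\]
\end{Lemma}

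\subsection{Proof of Lemma \ref{Lell}}
Put $\epsilon=\omega^{1/20}$. Consider cutoffs $Z=\zeta(x)\chi(\tau)\beta_1(D)$ of the following kind:
\begin{itemize}
\item $\zeta$ is a smooth function of $\epsilon^{1/2}x$, equal to $1$ near $0$ and supported in $x\le\epsilon^{-1/2}$;
\item $\chi$ is a smooth function of $\epsilon^{-1}\cos\tau$, equal to $1$ on $I_3$ and supported in $\cos\tau\le\epsilon$;
\item $\beta_1=1$ for $\eta\le\cE/4$, and $\beta_1=0$ for $\eta\ge3\cE/4$.
\end{itemize}
Let $Z'$ be another such cutoff, each of whose factors equals $1$ near the support of the corresponding factor of $Z$. Put $w=Z\psi$, and let $\|\cdot\|_1$ be the norm of $H^1_xL^2_t$ on $x>0$.

The symbols $\beta_1$ and $\Lambda^\sharp$ are smooth on the frequency scale $\omega^{9/10}$, while $\chi$ varies on the time scale $\omega^{-19/20}$. So products of these operators with disjoint supports are negligible. By Lemma \ref{Lreg} they contribute $O(\omega^\infty)\cN$.

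The commutators of $Z$ with $\partial_x^2$, $V$ and $D$ are $O(\epsilon^{1/2})$ from $\|\cdot\|_1$ to $L^2$. Also $\|[\chi,\Lambda^\sharp(D)]\|\le C\omega^{-9/20}\omega/\epsilon=C\omega^{1/2}$. Since $\beta_1(\cE)=0$, we obtain
\[(-\tfrac12\partial_x^2+V-D)w=R_1,\qquad w_x(0)=\Lambda^\sharp(D)w(0)+\chi\Lambda^\flat(D)u+R_2,\]
with $\|R_1\|+\|R_2\|\le C\epsilon^{1/2}\|Z'\psi\|_1+O(\omega^\infty)\cN$.

On the support of $w$ we have $V\ge U-W/2$. Up to a negligible part, the frequencies of $w$ are below $\cE$. Pair the equation with $w$, take real parts, and use the trace inequality $\|w(0)\|\le\|w\|_1$. This gives
\[\|w\|_1^2+\re\langle w(0),\Lambda^\sharp(D)w(0)\rangle\le C\epsilon\|Z'\psi\|_1^2+C\|\Lambda^\flat(D)u\|^2+O(\omega^\infty)\cN^2 .\]
Start with $\beta_1=\beta$ and iterate along a nested family of cutoffs of any fixed length. By Lemma \ref{Lreg}, this removes the first term on the right and proves the bound for $u$.

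For $-U_p\le\eta\le\cE$ we have $|\Lambda^\sharp|^2\le C\omega^{-1}\re\Lambda^\sharp+C$. By \eqref{tails}, the other frequencies of $w(0)$ are negligible. This gives the bound for $w_x(0)=\chi\beta(D)v$. \qed

\subsection{Proof of Lemma \ref{Lthree}}
The formula $\sqrt a=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-as})s^{-3/2}ds$ gives, for $m\ge1$,
\[\Gamma_m=\int_0^1r^{2m+1}\varrho(r)\,dr,\qquad \varrho(r)=\frac{r^{2\theta-4}(1-r^2)}{\sqrt\pi\,(2\log(1/r))^{3/2}} .\]
For all $m\ge0$, the integral over $r>\frac1{20}$ differs from $\Gamma_m$ by $O(20^{-2m})$. On this range $\varrho\asymp(1-r^2)^{-1/2}$. Cauchy's estimates on $|z|=\frac1{10}$ therefore give
\begin{equation}\label{disk}
\mathcal Q\ge\frac1{2\pi}\int_{1/20}^1\int_0^{2\pi}|f(re^{i\tau})|^2\cos\tau\,d\tau\,\varrho(r)\,dr-C\max_{|z|\le1/10}|f|^2 .
\end{equation}
Map the strip $|y|<\pi/4$ onto the disk by $z=\tan(y+is)$. Put $\mathsf w=|1+z^2|=|\cos(y+is)|^{-2}$. The area element is $\mathsf w^2dy\,ds$, and
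\[\re z=\tfrac12\mathsf w\sin2y,\qquad 1-|z|^2=\mathsf w\cos2y,\qquad |z|\ge|\tan y| .\]
Let $n(y)=\int|f|^2\mathsf w^{5/2}ds$. This is the squared $L^2$ norm, on a vertical line, of the analytic function $f(\tan\zeta)(\cos\zeta)^{-5/2}$. By the three lines theorem, $\log n$ is convex. Also $n(-\pi/4)\le C\int_{I_3}|f|^2$.

In these coordinates the weight in \eqref{disk} has the sign of $y$, and its size is comparable to $|\sin2y|(\cos2y)^{-1/2}\mathsf w^{5/2}$. The last term of \eqref{disk} is estimated by the mean value property. Hence
\[\mathcal Q\ge c\int_{1/4}^{\pi/4}n(y)\,dy-C\sup_{y\le1/4}n(y).\]
Let $y\le\frac14$ and $y'\ge\frac12$. For any $\delta>0$, log-convexity and Young's inequality give $n(y)\le\delta n(y')+C_\delta n(-\pi/4)$. Average over $y'$ and choose $\delta$ small. We find
\[\mathcal Q\ge c\int_{-\pi/4}^{\pi/4}n(y)\,dy-C\int_{I_3}|f|^2 .\]
The first integral is the area integral of $|f|^2\mathsf w^{1/2}$. Since $\mathsf w\ge1-|z|^2$, it is at least $c\sum(1+m)^{-3/2}|b_m|^2$. \qed

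\subsection{End of proof of Theorem \ref{T1}}
{\bf The a priori bound.} Let $\psi$ be admissible. Choose $n_*$ with $\eta_{n_*}=(1-\theta)\omega$ and $0\le\theta<1$. Put $b_m=u_{n_*-m}$ for $m\ge0$, and write
\[u=e^{-i\eta_{n_*}t}f(e^{i\omega t})+u_+,\qquad f(z)=\sum b_mz^m .\]
By \eqref{flux}, $\|u_+\|\le C\omega^{-1/4}|\lambda|$. Lemma \ref{Lell} then gives
\begin{equation}\label{fsmall}
\int_{I_3}|f|^2\le C\omega^{9/10}\|u\|^2+C\omega^{-1/2}|\lambda|^2 .
\end{equation}
We now estimate the terms of \eqref{mom}. The frequencies $\eta_n\le0$ cancel in $\frac12\|v\|^2+\langle u,Du\rangle$. By \eqref{flux} and \eqref{tails}, the others contribute at most $C\omega^{-1}|\lambda|^2+O(\omega^\infty)\cN^2$.

Write $v=(\re\Lambda)(D)u+v_+$, where $v_+$ has only positive frequencies. Multiplication by $A$ shifts $n$ by $\pm1$, so
\[\im\langle u,A(\re\Lambda)(D)u\rangle=E(2\omega)^{-1/2}\mathcal Q .\]
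In $\langle u,Av_+\rangle$, the coefficients of $v_+$ with $n\ge n_*+2$ contribute $O(\omega^{-1}|\lambda|^2)$. This follows from \eqref{flux} and $k_n\le2k_{n\pm1}$. The two remaining coefficients are $O(\omega^{1/4}|\lambda|)$. Hence
\[|\langle u,Av_+\rangle|\le C\omega^{-1}|\lambda|^2+C\omega^{-3/4}|\lambda|(|b_0|+|b_1|).\]
Combine \eqref{mom}, Lemma \ref{Lthree}, \eqref{fsmall} and Young's inequality:
\[U\|u\|^2+c\,\omega^{-1/2}\sum(1+m)^{-3/2}|b_m|^2\le C\omega^{-1}|\lambda|^2+C\omega^{2/5}\|u\|^2 .\]
For small $\omega$ the last term is absorbed on the left. Only $m\le2\omega^{-1/10}$ occur in $\Lambda^\flat(D)u$, so we conclude
\begin{equation}\label{apr}
\|u\|\le C\omega^{-1/2}|\lambda|,\qquad \|\Lambda^\flat(D)u\|\le C\omega^{1/8}|\lambda| .
\end{equation}
With $\lambda=0$ and Lemma \ref{Lreg}, this proves uniqueness.

\medskip\noindent{\bf Existence.} Fix a small $\omega$, and let $H(t)$ be the Hamiltonian in \eqref{S}. The operator $H(t)-D$ is symmetric on smooth $T$-periodic functions of compact support in $x$. So for $\epsilon>0$ the range of its adjoint minus $\cE+i\epsilon$ is all of $L^2$. After subtracting a multiple of $x\gamma(x)\Theta(-x)$, we can therefore solve
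\[(H(t)-D-\cE-i\epsilon)\varphi^\epsilon=-ik\delta(x)\]
with $\varphi^\epsilon$ periodic and in $L^2$.

Only decaying exponentials are square integrable. Hence $e^{-i(\cE+i\epsilon)t}\varphi^\epsilon$ is admissible with $\lambda=1$, for the energy $\cE+i\epsilon$. The proof of Lemma \ref{Lreg} applies to it, on one period, uniformly in $0<\epsilon\le1$. Suppose that $\|\varphi^\epsilon(0,\cdot)\|\to\infty$ along a sequence $\epsilon\to0$. Normalizing and using compactness, we would get a nonzero admissible solution with $\lambda=0$, contrary to \eqref{apr}. So the norms are bounded, and a subsequence converges to an admissible solution with $\lambda=1$. Extended to $x<0$ by \eqref{out}, it is a steady state. \qed

From now on $\psi$ is the steady state, so $\cN\le C\omega^{-1/2}$.

\section{Proof of Theorem \ref{T4}}\label{cut}

The bound for $\nu_\omega$ follows from \eqref{tails}. The current extends analytically as
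\[j(t)=\tfrac1{2i}\big(\overline{u(\bar t)}v(t)-\overline{v(\bar t)}u(t)\big).\]
Lemma \ref{Lcx} and \eqref{Q} give
\[|j_m|\le\cN^2\exp\{-\delta\omega^{-1}(m\omega-(\kappa_1+2C_0\delta)U_p)\}.\]
For small $\delta$ this proves the bound for $j_m$.

Write $p_n=EP/\omega$ and suppose that $P>d_*:=\max d$. The integrand in \eqref{amp} is periodic and entire, so we may shift $t$ to $t+i\delta/\omega$. By Taylor's formula,
\[\im\Phi_{p_n}(t+i\delta/\omega)\ge\delta\omega^{-1}U_p\big(2(P+\sin\tau)^2-C\delta P\big).\]
By \eqref{Q}, $(P+\sin\tau)^2-Q(\tau)^2\ge(P-d_*)^2$. Lemma \ref{Lcx} therefore gives
\[|a_n|\le C\cN\exp\big\{-\delta\omega^{-1}U_p\big(2(P-d_*)^2-C\delta P\big)\big\}.\]
If $2P^2\ge\kappa_2+\epsilon$ and $\delta$ is small, the exponent is at most $-cP^2\omega^{-3}$. Summing over $n$ completes the proof. \qed

\section{Proof of Theorem \ref{T2}}\label{direct}

Put $\tau_1=0$, $\tau_2=2\pi$, $\tau_3=3\pi/2$ and $t_l=\tau_l/\omega$. In the next lemma, $o(1)$ denotes a function of $\tau$ with fixed compact support that tends to $0$ in $C^\infty$.

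\begin{Lemma}\label{Ltest}
Let $\chi\in C_c^\infty(I_l)$ be real. There is a solution $\tilde\psi$ of \eqref{S} in $x>0$, zero at early times and rapidly decreasing in $x$, with the following properties.

(i) Up to negligible terms, its Cauchy data at $x=0$ for $t\le t_l$ are $(u^{\rm ad}+u^{\rm ret},\,v^{\rm ad}+v^{\rm ret})$. With $F=E\cos\tau$,
\[u^{\rm ad}=e^{-i\cE t}(\chi\varphi_F(0)+o(1)),\qquad v^{\rm ad}=e^{-i\cE t}(\chi\varphi_F'(0)+o(1)).\]
The terms $u^{\rm ret},v^{\rm ret}$ are present only for $l=2$. They are supported in a compact part of $\frac\pi2<\tau<2\pi$. With $\sigma=\rho^{-1}(\tau)$,
\[u^{\rm ret}=\omega^{1/2}e^{i\Sigma}(\chi(\sigma)B+o(1)),\qquad v^{\rm ret}=-iE\omega^{-1/2}e^{i\Sigma}(q\chi(\sigma)B+o(1)).\]
Here $B(\tau)$ and the real phase $\Sigma(t)$ do not depend on $\chi$. The difference $\Sigma'(t)+2q^2U_p$ is a smooth function of $\tau$ independent of $\omega$, and
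\[|B|^2=\frac{J_\sigma}{E(\tau-\sigma)\cos\sigma},\qquad\text{that is,}\quad Eq|B|^2=J_\sigma\Big|\frac{d\sigma}{d\tau}\Big| .\]

(ii) The integral $\int_0^\infty\overline{\tilde\psi}\psi\,dx$ at $t=t_l$ is negligible for $l=2,3$. For $l=1$ it equals $\sum\overline{b(p_n)}a_n+O(\omega^\infty)$. Here $b$ is supported where $\omega p/E$ lies in a compact part of $(0,1)$, and at $p=-\frac E\omega\sin\sigma$, $\sigma\in I_1$,
\[|b(p)|^2=\frac{2\pi\chi(\sigma)^2J_\sigma}{E\cos\sigma}+o(1).\]
\end{Lemma}

\subsection{Proof of Lemma \ref{Ltest}}
Take
\[\tilde\psi(x,t)=\int_{-\infty}^tK(x,t,s)\,g(\omega s)e^{-i\cE s}\,ds,\]
with $g\in C_c^\infty(I_l)$ to be chosen. Its $x$-derivative at $0+$ is $ige^{-i\cE t}$ plus the same integral with an extra factor $i\Pi_1$. By \eqref{dS}, the $s$-derivative of the phase is $W+\frac12\Pi_0^2$, and
\begin{equation}\label{Pi0}
\Pi_0=\frac{x-E\omega^{-2}y(\omega t,\omega s)}{t-s}.
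\end{equation}
Thus, away from $s=t$, the integral is negligible off the classical trajectories that start from rest. It also decreases rapidly in $x$.

We use the following fact three times. Let $\Gamma$ and $m$ be smooth, with $m$ of compact support and $\Gamma\neq0$ on that support. Consider
\begin{equation}\label{osc}
\int\exp\Big(\pm i\int_0^\varsigma\big(W+\tfrac12s^2\Gamma(\tau,\omega s)^2\big)ds\Big)\,m(\tau,\omega\varsigma)\,d\varsigma,
\end{equation}
either over $\mathbb R$, or over $\varsigma>0$ with an extra factor $\varsigma^{\pm1/2}$. As $\omega\to0$, this converges in $C^\infty_\tau$ to the oscillatory integral obtained by setting $\omega=0$. Indeed, on $|\varsigma|\ge1$ each integration by parts gains $|\varsigma|^{-3}$ uniformly in $\omega$, while each $\tau$-derivative loses $|\varsigma|^3$.

\emph{Emission.} Set $x=0$ and insert $\gamma(\omega(t-s)/\delta)$, with $\delta$ small. Call the resulting Cauchy data $u^{\rm ad},v^{\rm ad}$. With $\varsigma=t-s$ we have $\Pi_0=-\varsigma\Gamma(\tau,\omega\varsigma)$ and $\Gamma(\tau,0)=F/2\ne0$, so \eqref{osc} applies. The limits are the same integrals for the constant field $F$. Thus $e^{i\cE t}(u^{\rm ad},v^{\rm ad})$ tends to $g\cdot(\mathcal G_F(0),\mathcal G_F'(0+))$, where
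\[\mathcal G_F=i\big(\cE+i0+\tfrac12\partial_x^2-U+Fx\big)^{-1}\delta .\]
For $x>0$, this Green's function is
\[-\frac{2\pi i}\alpha\Ai(z)\Ci(z-\alpha x)\quad(F>0),\qquad -\frac{2\pi i}\alpha\Ci(z)\Ai(z+\alpha x)\quad(F<0).\]
As $z>0$, it is a nonzero multiple of $\varphi_F$. We choose $g=\chi\varphi_F(0)/\mathcal G_F(0)$, which gives the stated form of $u^{\rm ad},v^{\rm ad}$. For $F>0$, \eqref{FN} then yields
\begin{equation}\label{airy}
\Big|g\int_{\mathbb R}e^{i(W\varsigma+F^2\varsigma^3/6)}d\varsigma\Big|^2=\Big|\frac{4\pi}{\alpha^2}\,g\Ai(z)\Big|^2=\frac{2\pi\chi^2J(F)}F .
\end{equation}

\emph{Return.} By \eqref{Pi0} and Appendix \ref{app}, the rest of the Cauchy data is negligible for $t\le t_l$, except when $l=2$ and $\tau$ is near $\rho(\operatorname{supp}\chi)$. In that case put $s_0=\rho^{-1}(\tau)/\omega$ and $s=s_0+\varsigma$. Since $\partial_\sigma y=-(\tau-\sigma)\cos\sigma$, we have $\Pi_0=\varsigma\Gamma(\tau,\omega\varsigma)$ with $\Gamma\ne0$ and $\Gamma(\tau,0)=F(s_0)$. At $s=s_0$ we have $\Pi_1=-Eq/\omega$.

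Take out the factor $e^{i\Sigma}$, with $\Sigma=S(0,t,s_0)-\cE s_0$. By \eqref{dS},
\[\Sigma'=-2q^2U_p-U+W\,d\sigma/d\tau .\]
Now \eqref{osc}, \eqref{airy} and $|G(t-s_0)|^2=\omega/(2\pi(\tau-\sigma))$ give the rest of (i).

\emph{The final time.} For $l=2,3$ we have $y(\tau_l,\sigma)<0$ on $I_l$. So $\tilde\psi(\cdot,t_l)$ is negligible on $x\ge0$, while $\psi$ is polynomially bounded. This proves (ii) in these cases.

For $l=1$ we have $y(0,\sigma)>0$. So $\tilde\psi(x,0)=\zeta(\omega^2x)\tilde\psi(x,0)$ up to a negligible function on $\mathbb R$, for some $\zeta\in C_c^\infty(0,\infty)$. The Fourier transform of $\tilde\psi(\cdot,0)$ is
\[b(p)=\int e^{i\Phi_p(s)-i\cE s}g(\omega s)\,ds .\]
It is negligible unless $p+A(s)$ vanishes near the support of $g(\omega s)$, and we discard the negligible part. Where it does vanish, \eqref{osc} and \eqref{airy} give the formula for $|b|^2$.

Since $\xi(0)=0$, we have $\psi(x,0)=\sum a_ne^{ip_nx}$ for all $x>0$. A real $p_n$ contributes $\overline{b(p_n)}a_n$ to the integral in (ii). For imaginary $p_n$, the function $\zeta(\omega^2x)e^{-|p_n|x}$ is smooth in $\omega^2x$, uniformly in $n$. So its Fourier transform is negligible on the support of $b$. As $\sum|a_n|\le C\omega^{-N}$, (ii) follows. \qed

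\subsection{End of proof of Theorem \ref{T2}}
Take $\chi\in C_c^\infty(I_1\cup I_2\cup I_3)$ with $0\le\chi\le1$, and apply Lemma \ref{Ltest} to its three pieces. Let $\tilde u$ and $\tilde v$ be the quasi-periodic extensions of the sums of all the terms in (i). Put $\tilde a_n=b(p_n)/(Tp_n)$ on the support of $b$, and $\tilde a_n=0$ elsewhere. Integrate \eqref{green} over $x>0$, $t\le t_l$, and add the three results:
\begin{equation}\label{pair}
\tfrac1{2i}\big(\langle\tilde u,v\rangle-\langle\tilde v,u\rangle\big)=\sum p_n\overline{\tilde a_n}a_n+O(\omega^\infty).
\end{equation}
The frequencies of $\tilde u,\tilde v$ below $\cE/2$ are negligible, and for these we put $\tilde r_n=0$. For the others, define $\tilde\iota_n$ and $\tilde r_n$ by
\[\tilde u_n=\tilde\iota_n+\tilde r_n,\qquad \tilde v_n=ik_n(\tilde\iota_n-\tilde r_n).\]
Then \eqref{pair} becomes
\begin{equation}\label{pair2}
\sum k_n\overline{\tilde r_n}r_n+\sum p_n\overline{\tilde a_n}a_n=k\overline{\tilde\iota_0}+O(\omega^\infty).
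\end{equation}
To leading order, $\sqrt{2D}$ acts as $k$ on the adiabatic terms and as $Eq/\omega$ on the returning ones. Therefore $\tilde\iota_0\to\frac1{2\pi}\int\chi$ and, up to negligible terms,
\begin{equation}\label{rt}
\sum\tilde r_ne^{-i\eta_nt}=e^{-i\cE t}(\chi R_F+o(1))+\omega^{1/2}e^{i\Sigma}(\chi(\sigma)B+o(1)).
\end{equation}
The two terms have separated frequencies. For bounded continuous $f$ it follows that
\begin{align*}
\sum k_n|\tilde r_n|^2f\Big(\frac{k_n^2}{2U_p}\Big)&\to\frac{f(0)}{2\pi}\int\chi^2(k-J_\sigma)\,d\sigma+\frac1{2\pi}\int_{I_2}\chi^2f(2q^2)J_\sigma\,d\sigma,\\
\sum p_n|\tilde a_n|^2f\Big(\frac{p_n^2}{2U_p}\Big)&\to\frac1{2\pi}\int_{I_1}\chi^2f(2\sin^2\sigma)J_\sigma\,d\sigma .
\end{align*}
The second line is a Riemann sum with spacing $\omega/p_n$. For $f=1$ the two limits add up to $\frac k{2\pi}\int\chi^2$. Together with \eqref{flux} and \eqref{pair2}, this gives
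\begin{equation}\label{Delta}
\Delta^2:=\sum_{k_n>0}k_n|r_n-\tilde r_n|^2+\sum_{p_n>0}p_n|a_n-\tilde a_n|^2\ \longrightarrow\ \frac k{2\pi}\int_{-\pi/2}^{3\pi/2}(1-\chi)^2d\sigma .
\end{equation}
So $\int f\,d\nu_\omega$ and $\int f\,d\mu_\omega$ differ from the two sums above by $O(\Delta\sup|f|)$. Let $\omega\to0$, then $\chi\to1$, and use $J_{-\sigma}=J_\sigma$. \qed

\section{Proof of Theorems \ref{T3} and \ref{T5}}\label{plateau}

\subsection{The plateau}
Write $p_n=EP_n/\omega$ and $h=\omega^3$. Let $m(\tau,P)$ be smooth, periodic in $\tau$, and compactly supported in $P>1$. Define
\[(\mathcal F_mg)_n=\langle m(\tau,P_n)e^{-i\Phi_{p_n}},g\rangle .\]

\begin{Lemma}\label{Lfio}
The norm of $\mathcal F_m:L^2\to\ell^2$ is bounded, uniformly in $\omega$, by finitely many derivatives of $m$. If $g$ is the quasi-periodic extension of $e^{i\Sigma}B_1(\tau)$, with $B_1\in C_c^\infty(\frac\pi2,2\pi)$, then
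\[\|\mathcal F_mg\|^2\to\frac1{2\pi}\int|B_1(\tau)|^2|m(\tau,d)|^2\,\frac dq\,d\tau,\]
where $d$ and $q$ are evaluated at $\rho^{-1}(\tau)$.
\end{Lemma}
\begin{proof}
With respect to $d\tau'/2\pi$, the operator $\mathcal F_m^*\mathcal F_m$ has the kernel
\[\sum_ne^{-i(\Phi_{p_n}(t)-\Phi_{p_n}(t'))}m(\tau,P_n)\overline{m(\tau',P_n)} .\]
We may take $|\tau-\tau'|\le\pi$. The $n$-derivative of the phase is $-(\tau-\tau')(1+\bar s/P_n)$, where $\bar s$ is the mean of $\sin$ between $\tau'$ and $\tau$. Since $P_n\ge1+c$, its modulus is at most $2\pi-c$. By Poisson summation we may replace the sum by an integral, with $dn=h^{-1}E^2P\,dP$, up to a negligible error.

The phase equals $-h^{-1}(\tau-\tau')\zeta$, where $\zeta$ is the mean of $\frac12E^2(P+\sin)^2+\omega^2U$. We have $\partial_P\zeta=E^2(P+\bar s)>0$, so we can take $\zeta$ as the variable of integration. Thus $\mathcal F_m^*\mathcal F_m$ is a semiclassical pseudodifferential operator with compactly supported symbol. Its leading symbol is $|m|^2P/(P+\sin\tau)$ at $\zeta=\frac12E^2(P+\sin\tau)^2$. The local frequency of $g$ corresponds to $P+\sin\tau=q$, that is, to $P=d$. Both claims follow.
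\end{proof}

It suffices to prove Theorem \ref{T3} for $f=f_1^2$ with $f_1\in C_c^\infty(2,\infty)$ real. Then $P_n$ stays in a compact part of $(1,\infty)$, and $\Pi=p_n+A\asymp\omega^{-1}$. The function $e^{-i\Phi_{p_n}}$ is a WKB state of local frequency $U+\frac12\Pi^2$. Choose $\gamma_1\in C_c^\infty(0,\infty)$ such that $\gamma_1(\omega^2\eta)=1$ on a neighborhood of all these frequencies.

Insert \eqref{bc} in \eqref{amp}. The incident wave contributes negligibly. By \eqref{apr}, we may replace $u$ by $\gamma_1(\omega^2D)u$ and move $\sqrt{2D}$ to the other factor. The WKB expansion gives
\[(\Pi-\sqrt{2D})e^{-i\Phi_{p_n}}=\big(\Pi-\sqrt{\Pi^2+2U}+O(\omega^2)\big)e^{-i\Phi_{p_n}}=-\frac U\Pi\,(1+O(\omega))\,e^{-i\Phi_{p_n}},\]
where the errors are bounded in $C^\infty$ as functions of $(\tau,P)$. Consequently
\[\int f\,d\mu_\omega=\frac{\omega^3U^2}{4E^3}\,\big\|\mathcal F_m\gamma_1(\omega^2D)u\big\|^2+O(\omega^\infty),\qquad m=\frac{f_1(2P^2)\,(1+O(\omega))}{\sqrt P\,(P+\sin\tau)} .\]
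On the support of $\gamma_1(\omega^2\eta)$ we have $k_n\asymp\omega^{-1}$. So \eqref{rt} and \eqref{Delta} give, in $L^2$,
\[\omega^{-1/2}\gamma_1(\omega^2D)u=\gamma_1(\omega^2D)\big(e^{i\Sigma}\chi(\sigma)B\big)+O(\Delta)+o(1).\]
Apply Lemma \ref{Lfio}, and use $U_p^2=E^4/16\omega^4$ and $Eq|B|^2=J_\sigma|d\sigma/d\tau|$:
\[U_p^2\int f\,d\mu_\omega=\frac{U^2}{128\pi}\int_{I_2}\chi^2f(2d^2)\frac{J_\sigma}{q^4}\,d\sigma+O(\Delta)+o(1).\]
The constant in $O(\Delta)$ does not depend on $\chi$. By Appendix \ref{app}, $d>1$ and $q>\frac12$ wherever $f(2d^2)\ne0$. Let $\omega\to0$ and then $\chi\to1$. The statement on the support holds because $J_\sigma>0$ on $I_2$ and $d$ takes every value in $(1,\max d]$. \qed

\subsection{The current at the surface}
By Lemma \ref{Lell} and \eqref{apr}, both $\beta(D)u$ and $\omega^{1/2}\beta(D)v$ tend to zero in $L^2(I_3)$. The remaining frequencies satisfy $k_n\ge c$. By \eqref{tails}, those with $k_n\ge C/\omega$ are negligible. So \eqref{rt} and \eqref{Delta} give, in $L^2(I_3)$,
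\begin{align*}
u&=e^{-i\cE t}(1+\chi R_F)+O(\Delta)+o(1),\\
\omega^{1/2}v&=-iEq\chi(\sigma)Be^{i\Sigma}+O(\Delta)+o(1).
\end{align*}
The function $qB$ is square integrable, and $1+R_F=\varphi_F(0)$. Letting $\chi\to1$, we obtain in $L^1(I_3)$
\[\omega^{1/2}j=-\re\big(Eq\,\overline{\varphi_F(0)}\,B\,e^{i(\Sigma+\cE t)}\big)+o(1).\]
This is the first claim of Theorem \ref{T5}. The phase $\vartheta_\omega$ is $-\Sigma-\cE t$ plus a smooth function of $\tau$.

By Appendix \ref{app}, $2q^2$ takes every value in $(0,\kappa_1)$ for $\tau\in I_3$. Choose a nonzero $\chi_1\ge0$ in $C_c^\infty(I_3)$, supported where $s_1<2q^2<s_2$. Then
\[\langle\chi_1e^{-i\vartheta_\omega},\omega^{1/2}j\rangle\to\frac1{4\pi}\int\chi_1\mathcal A\,d\tau>0 .\]
The frequencies of $\chi_1e^{-i\vartheta_\omega}$ outside $(s_1U_p,s_2U_p)$ are negligible, and $j$ is polynomially bounded. The Cauchy--Schwarz inequality now gives the second claim. \qed

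\appendix
\section{The classical trajectories}\label{app}

We have $\partial_\tau y=\sin\tau-\sin\sigma$ and $\partial_\sigma y=-(\tau-\sigma)\cos\sigma$.

If $\sigma\in I_3$, then $y<0$ for $\sigma<\tau\le3\pi/2$. If $\sigma\in I_1$, then $y>0$ for all $\tau>\sigma$. Indeed, $y$ increases up to $\tau=|\sigma|$, and afterwards $y\ge\cos\sigma-1+2|\sigma\sin\sigma|>0$.

If $\sigma\in I_2$, then $y$ increases up to $\tau=\pi-\sigma$ and decreases from there to $\tau=2\pi$, where it is negative. So it has exactly one zero $\rho(\sigma)$ in $(\sigma,2\pi]$. At this zero $q=-\partial_\tau y>0$, and
\[\rho'=-(\rho-\sigma)\cos\sigma/q<0 .\]
Since $y(\tau,0)>0>y(\tau,\pi/2)$ for $\frac\pi2<\tau<2\pi$, the map $\rho$ is a diffeomorphism from $I_2$ onto $(\frac\pi2,2\pi)$.

We have $d=2q-\sin\sigma$, so $d>-1$ and $q>d/2$. As $\sigma\to0$, both $q$ and $d$ tend to $0$. As $\sigma\to\pi/2$, they tend to $0$ and $-1$. Where $\rho=3\pi/2$ we have $q>1$ and $d>2$. Hence $d$ takes every value in $(1,\max d]$. Moreover $q'=\cos\sigma-\rho'\cos\rho>0$ when $\rho\ge3\pi/2$. So $q$ takes every value in $(0,\max q]$ with $\rho\in I_3$.

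It remains to prove \eqref{Q}. Let $\bar s$ be the mean of $\sin$ on $[\sigma,\tau]$, so that $Q(\tau)=\sup_\sigma|\sin\tau-\bar s|$. Suppose first that $\tau=\rho(\sigma_0)$. The symmetry $y(-\sigma,-\sigma_0)=y(\sigma,\sigma_0)$ and the signs found above show that $y(\sigma,\sigma_0)\ge0$ for all $\sigma<\tau$. Therefore
\[\bar s-\sin\sigma_0=-\frac{y(\sigma,\sigma_0)}{\tau-\sigma}\le0 .\]
This gives $\bar s-\sin\tau\le q(\sigma_0)$ and $\bar s-2\sin\tau\le d(\sigma_0)$. For $0\le\tau\le\pi/2$, both left sides are at most $1$. Hence, for all $\sigma<\tau$,
\[\bar s-\sin\tau\le\max q,\qquad \bar s-2\sin\tau\le\max d .\]
Shifting $\sigma$ and $\tau$ by $\pi$ gives $\sin\tau-\bar s\le\max q$. Finally, $(\sin\tau-\bar s)-\sin\tau\le1<\max d$. This proves \eqref{Q}.

\begin{thebibliography}{99}
\bibitem{Co93} P. B. Corkum, Plasma perspective on strong field multiphoton ionization, Phys. Rev. Lett. {\bf 71} (1993), 1994.
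\bibitem{CCJL0} O. Costin, R. Costin, I. Jauslin, J. L. Lebowitz, Exact solution of the 1D time-dependent Schr\"odinger equation for the emission of quasi-free electrons from a flat metal surface by a laser, arXiv:1911.00201.
\bibitem{CCJL} O. Costin, R. Costin, I. Jauslin, J. L. Lebowitz, Non-perturbative solution of the 1d Schr\"odinger equation describing photoemission from a Sommerfeld model metal by an oscillating field, arXiv:2209.07570.
\bibitem{CLS} O. Costin, J. L. Lebowitz, C. Stucchio, Ionization in a 1-dimensional dipole model, arXiv:math-ph/0609069.
\bibitem{FKS} F. H. M. Faisal, J. Z. Kami\'nski, E. Saczuk, Photoemission and high-order harmonic generation from solid surfaces in intense laser fields, Phys. Rev. A {\bf 72} (2005), 023412.
\bibitem{FN} R. H. Fowler, L. Nordheim, Electron emission in intense electric fields, Proc. R. Soc. Lond. A {\bf 119} (1928), 173.
\bibitem{Ke65} L. V. Keldysh, Ionization in the field of a strong electromagnetic wave, Sov. Phys. JETP {\bf 20} (1965), 1307.
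\bibitem{KSK} J. L. Krause, K. J. Schafer, K. C. Kulander, High-order harmonic generation from atoms and ions in the high intensity regime, Phys. Rev. Lett. {\bf 68} (1992), 3535.
\bibitem{KSH} M. Kr\"uger, M. Schenk, P. Hommelhoff, Attosecond control of electrons emitted from a nanoscale metal tip, Nature {\bf 475} (2011), 78.
\bibitem{Le94} M. Lewenstein, Ph. Balcou, M. Yu. Ivanov, A. L'Huillier, P. B. Corkum, Theory of high-harmonic generation by low-frequency laser fields, Phys. Rev. A {\bf 49} (1994), 2117.
\bibitem{Pa94} G. G. Paulus, W. Becker, W. Nicklich, H. Walther, Rescattering effects in above-threshold ionization: a classical model, J. Phys. B {\bf 27} (1994), L703.
\bibitem{SYDK} K. J. Schafer, B. Yang, L. F. DiMauro, K. C. Kulander, Above threshold ionization beyond the high harmonic cutoff, Phys. Rev. Lett. {\bf 70} (1993), 1599.
\bibitem{TM} O. I. Tolstikhin, T. Morishita, Adiabatic theory of ionization by intense laser pulses: finite-range potentials, Phys. Rev. A {\bf 86} (2012), 043417.
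\bibitem{TMW} O. I. Tolstikhin, T. Morishita, S. Watanabe, Adiabatic theory of ionization of atoms by intense laser pulses: one-dimensional zero-range-potential model, Phys. Rev. A {\bf 81} (2010), 033415.
\bibitem{YGR} S. V. Yalunin, M. Gulde, C. Ropers, Strong-field photoemission from surfaces: theoretical approaches, Phys. Rev. B {\bf 84} (2011), 195426.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
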